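\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ffi}{\varphi}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[NLS solitons in single-well waveguides]{Uniqueness and stability of NLS solitons\\
in arbitrary single-well waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B32; 35B35; 35J61; 78A60}
\keywords{nonlinear Schr\"odinger equation; cubic-quintic nonlinearity;
trapping potential; ground state; fold bifurcation; orbital stability}

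\begin{abstract}
We consider the one-dimensional nonlinear Schr\"odinger equation with a
single-well potential and a nonlinear refractive index that is a concave
function of the intensity. The well need not be symmetric, convex or
continuous. We prove that every positive soliton is orbitally stable, and that
it is the only positive soliton and the only ground state with its power. For
the cubic-quintic medium we determine the whole bifurcation diagram in every
well with equal limits at infinity: it is one curve with exactly one fold.
Among pure powers, the cubic is the largest for which stability holds in all
wells. Uniqueness and stability are also proved in two dimensions, for
arbitrary bounded radial wells. The proofs rest on identities that write the
linearized energy as a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

A beam in a planar waveguide with index profile $-V$ and nonlinear index $f$
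obeys the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\psi_z=-\psi_{xx}+V(x)\psi-f(|\psi|^2)\psi,\quad (x,z)\in\real^2.
\end{equation}
Our subject is its \emph{solitons}, the bound states $\psi=\e^{ikz}u(x)$ with
a positive localized profile. They solve
\begin{equation}\label{solequ}
-u''+V(x)u+ku=f(u^2)u,\quad x\in\real.
\end{equation}
We ask how many of them have a given power $\int u^2$, how they depend on the
propagation constant $k$, and whether they are stable. All we require of the
waveguide is that it has a single well:
\begin{itemize}
\item[(V)] $V=U-\ep\delta$ is not constant, $\ep\ge0$, and
$U\in L^1_{\rm loc}(\real)$ is nonincreasing on $(-\infty,0)$ and
nondecreasing on $(0,\infty)$.
\end{itemize}
Here $\delta$ is the Dirac mass at the origin. This covers delta wells, square
wells, asymmetric slabs, graded profiles and confining traps. The medium is
focusing at low intensity and has a concave response:
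\begin{itemize}
\item[(F)] $f\in C[0,\infty)\cap C^1(0,\infty)$ is concave, $f(0)=0$, and
$f(s)>0$ for small $s>0$.
\end{itemize}
Examples are the Kerr law $f(s)=s$, the cubic-quintic (CQ) law $2s-s^2$, the
saturable law $s/(1+s)$, and the law $\sqrt s-s$ of one-dimensional quantum
droplets \cite{am}.

The problem comes from the CQ medium. Gisin, Driben and Malomed \cite{gdm}
found numerically that, in a square well, the soliton curve turns back at a
fold and both of its branches are stable. One of these branches violates the
slope criterion of Vakhitov and Kolokolov (VK) \cite{vk}. Yang \cite{y} gave a
formal explanation of the absence of a stability switch at such folds. Genoud,
Malomed and Weish\"aupl \cite{gmw} established this picture for
$V=-\ep\delta$ with $0<\ep<\sqrt3$, where all solitons are elementary
functions; see also \cite{ah}. Their proof relies on the explicit formulas and
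on the numerical evaluation of one integral. They also expected the solitons
to have a variational characterization.

Without explicit formulas, stability is classical near the linear limit and in
semiclassical regimes \cite{rw}. Global branches for even wells were
constructed by Jeanjean and Stuart \cite{js}. The closest result to ours on
general wells is due to McLeod, Stuart and Troy \cite{mst}. They verified the
VK condition along the whole branch for even wells and a class of focusing
nonlinearities that contains the powers up to the cubic one. Further results
of this kind are in \cite{stuart2006,genoud}. To our knowledge, the global
stability results for general wells all assume that $V$ is even and that $f$
is monotone. Some restriction on the shape of $V$ is necessary, since
symmetry breaking and instability occur in double wells \cite{kkp}.

Our first result, Theorem~\ref{stable.thm} in Section~\ref{stab.sec}, answers
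the questions of uniqueness and stability under (V) and (F) alone.
\emph{Every positive solution of \eqref{solequ} is orbitally stable. It is the
only positive solution with its power and, up to a phase, the only minimizer
of the energy at that power.} If $U$ has the same limit at both ends, every
power is attained. For asymmetric wells this appears to be new even in the
Kerr case.

In Section~\ref{bif.sec} we return to the CQ medium and show that the diagram
found in \cite{gdm,gmw} is universal (Theorem~\ref{curve.thm}). In any well
that vanishes at infinity, the positive solutions form one curve. It leaves
the linear mode, has \emph{exactly one fold}, and tends to $k=\frac34$ from
above as the power diverges. Thus every such well is bistable, and the number
of positive solutions is known for each $k$. The square well of \cite{gdm} is
a special case.

One might expect Theorem~\ref{stable.thm} to extend to all powers below the
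quintic one, since these have stable solitons in free space and in a delta
well \cite{foo}. It does not. In Section~\ref{expsol.sec} we give one
asymmetric well in which every power above the cubic has unstable positive
solitons (Theorem~\ref{sharp.thm}).

Section~\ref{round.sec} treats round waveguides, that is, two transverse
dimensions. In free space, the stability of all planar CQ solitons was
conjectured in \cite{cs,lr} and is the subject of the preprint \cite{jwxzz}.
We prove uniqueness at each power and orbital stability in every bounded
radial well, for a class of concave laws that includes the CQ and saturable
ones (Theorem~\ref{round.thm}).

The usual route to stability is to count the negative eigenvalues of the
linearization and then to find the sign of the VK slope. Both change at a
fold, and we compute neither. Instead, in Section~\ref{spec.sec}, we write the
second variation of the energy at fixed power as a sum of nonnegative terms.
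The shape of the well enters only through the sign of one function, the local
Hamiltonian of \eqref{solequ}. Three ingredients have precedents. The
monotonicity of this Hamiltonian is a standard tool. The cumulative power,
which we take as the unknown, is the variable in which hidden convexity appears
in one-dimensional optimal transport \cite{casl}. Completing a square with it
is reminiscent of the self-dual decomposition of Jackiw and Pi \cite{jp}.

No step below is numerical. We do not address asymptotic stability,
sign-changing bound states, or the number of folds in two dimensions.

\section{Positive solutions}\label{pos.sec}

We assume (V) and (F) until the end of Section~\ref{bif.sec}. Let $X$ be the
space of functions $v\in H^1(\real)$ for which
\[
\|v\|_X^2:=\|v\|_{H^1}^2+\int\max(U,0)\,|v|^2\diff x<\infty.
\]
Compactly supported functions are dense in $X$. We put
$U_\infty=\min\{U(-\infty),U(+\infty)\}$, and call the well \emph{confining}
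if $U_\infty=+\infty$. In that case $X$ embeds compactly in $L^2$.

A \emph{positive solution} is a pair $(k,u)\in\real\times X$ with $u>0$ that
satisfies \eqref{solequ} weakly. Then $u'$ is locally absolutely continuous
away from $0$, has one-sided limits at $0$, and
$u'(0^+)-u'(0^-)=-\ep u(0)$. By uniqueness for the initial value problem, a
nonnegative solution is either positive or zero.

We shall work with the mean value of $f$,
\[
g(s)=\frac1s\int_0^sf(t)\diff t .
\]
It belongs to $C^2(0,\infty)$ and satisfies
\begin{equation}\label{gid}
f=g+sg',\qquad f'=2g'+sg'',\qquad s^3g''(s)=\int_0^st^2\diff f'(t)\le0 .
\end{equation}
Here we used that $0\le sf'(s)\le f(s)$ for small $s$. Let
$\rho_*\in(0,\infty]$ be the supremum of the set where $g'>0$. If $g''(s)=0$,
then $f$ is linear on $[0,s]$, and so $g'(s)>0$. Hence
\begin{equation}\label{signs}
g'>0\ \text{ on }(0,\rho_*),\qquad
g'\le0,\ \ g''<0,\ \ f'<0\ \text{ on }[\rho_*,\infty).
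\end{equation}
In the CQ case, $g(s)=s-s^2/3$ and $\rho_*=\frac32$.

\begin{proposition}\label{basic.prop}
Let $(k,u)$ be a positive solution. Set $\rho=u^2$, $b=u'/u$ and
\[
H=(u')^2-(k+U)\rho+\rho g(\rho).
\]
\begin{itemize}
\item[(i)] $k+U_\infty>0$.
\item[(ii)] $H\ge0$ a.e. With the nonnegative measure
$\mu=H\diff x+\ep\rho(0)\delta$, we have
\begin{equation}\label{riccati}
\dif b=-\rho^{-1}\diff\mu-\rho g'(\rho)\diff x .
\end{equation}
\item[(iii)] If $H=0$ a.e., then $U$ is constant on each half-line and $\ep>0$.
\item[(iv)] There is a point $x_u$ such that $u$ is nondecreasing on
$(-\infty,x_u]$ and nonincreasing on $[x_u,\infty)$.
\item[(v)] If $x\ge x_u$ and $\rho(x)<\rho_*$, then
$g'(\rho(x))\big(\int_x^\infty\rho\big)^2\le\rho(x)$. The symmetric bound
holds for $x\le x_u$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $k+U(+\infty)\le0$, then $u''<0$ for large $x$. A positive concave
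function on a half-line cannot tend to zero. The same applies at $-\infty$.

(ii) On each half-line, \eqref{solequ} gives $\dif H=-\rho\diff U$. Thus $H$
is monotone there. It is also integrable, so it tends to zero at infinity, and
for a.e.\ $x$,
\begin{equation}\label{Hformula}
H(x)=\int_x^\infty\rho\diff U\ \ (x>0),\qquad
H(x)=-\int_{-\infty}^x\rho\diff U\ \ (x<0).
\end{equation}
Both integrals are nonnegative by (V). Away from $0$ we have
$b'=k+U-f(\rho)-b^2=-H/\rho-\rho g'(\rho)$, and $b$ jumps by $-\ep$ at $0$.

(iii) By \eqref{Hformula}, $U$ is constant on each half-line. If $\ep=0$, then
$u'$ is continuous, so $H=0$ forces the two constants to agree. This is
excluded by (V).

(iv) Let $(x_0,x_1)$ be a component of $\{x>0:u'(x)>0\}$. Then $x_1<\infty$
and $u'(x_1)=0$. Suppose that $u'(x_0^+)=0$. By \eqref{riccati}, $b$ decreases
where $\rho<\rho_*$, so $\rho(x_0)\ge\rho_*$. By \eqref{signs},
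$u''/u=k+U-f(\rho)$ is then increasing on $(x_0,x_1)$. This is impossible,
because $u'$ rises from $0$ and returns to $0$ on that interval. So the set
$\{x>0:u'>0\}$ is empty, or it is an interval $(0,x_1)$ and $u'(0^+)>0$.
Likewise $\{x<0:u'<0\}$ is empty, or it is an interval ending at $0$ and
$u'(0^-)<0$. Since $u'(0^+)\le u'(0^-)$, one of the two sets is empty, and
(iv) follows.

(v) For $y>x$, \eqref{riccati} and the concavity of $g$ give
$b(y)\le-g'(\rho(x))\int_x^y\rho$. Insert this in
$\rho(x)=-2\int_x^\infty b\rho$.
\end{proof}

\section{Spectral properties}\label{spec.sec}

Fix a positive solution $(k,u)$. The linearization of \eqref{nls} at $u$
involves the operators
\[
L^-=-\frac{\dif^2}{\dif x^2}+V+k-f(\rho),\qquad L^+=L^--2\rho f'(\rho),
\]
which we view as quadratic forms on $X$. Let $u^\perp$ be the space of real
$\phi\in X$ with $\int u\phi=0$. The whole one-dimensional theory depends on
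the following result.

\begin{proposition}\label{coerc.prop}
There is $c>0$ such that
$\langle L^\pm\phi,\phi\rangle\ge c\|\phi\|_X^2$ for all $\phi\in u^\perp$.
\end{proposition}

To $\phi\in u^\perp$ we associate the functions
\[
\ffi=\phi/u,\qquad w(x)=\int_{-\infty}^xu\phi\diff y .
\]
Thus $w'=\rho\ffi$ and $w(\pm\infty)=0$. We also put
\[
A=\{x:\rho(x)<\rho_*\},\qquad\gamma=\max\{g'(\rho),0\}.
\]

\begin{lemma}\label{sos.lem}
If $\phi\in u^\perp$ has compact support, then
\begin{equation}\label{sos}
\begin{split}
\langle L^+\phi,\phi\rangle={}&\int_\real\rho\,(\ffi'+2\gamma w)^2\diff x
+2\int_A\rho\,|g''(\rho)|\,(w'-2bw)^2\diff x\\
&+2\int_{\real\setminus A}|f'(\rho)|\,(w')^2\diff x
+4\int_\real\frac{\gamma w^2}{\rho}\diff\mu .
\end{split}
\end{equation}
For every $\phi\in u^\perp$, the left side is at least the right side.
\end{lemma}

\begin{proof}
Testing \eqref{solequ} with $u\ffi^2$ gives
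\begin{equation}\label{jacobi}
\langle L^-\phi,\phi\rangle=\int\rho(\ffi')^2,\qquad
\langle L^+\phi,\phi\rangle=\int\rho(\ffi')^2-2\int f'(\rho)(w')^2 .
\end{equation}
The function $w$ has compact support. Let $q=\rho g''(\rho)\mathbf 1_A$. The
function $\gamma$ is locally Lipschitz, with $\gamma'=2bq$ and
$(\rho\gamma)'=2b\rho(\gamma+q)$ a.e. An integration by parts gives
\[
\int\rho\gamma w\ffi'=-\int\gamma(w')^2-2\int bq\,ww'-2\int b\gamma\,ww'.
\]
We integrate the last term by parts again, using \eqref{riccati} and
$\gamma g'(\rho)=\gamma^2$:
\[
-2\int b\gamma\,ww'=\int w^2\diff(b\gamma)
=\int(2b^2q-\rho\gamma^2)w^2-\int\frac{\gamma w^2}{\rho}\diff\mu .
\]
Therefore
\[
\int\rho(\ffi'+2\gamma w)^2=\int\rho(\ffi')^2-\int(4\gamma+2q)(w')^2
+2\int q\,(w'-2bw)^2-4\int\frac{\gamma w^2}{\rho}\diff\mu .
\]
By \eqref{gid}, $4\gamma+2q=2f'(\rho)\mathbf 1_A$. Comparing with
\eqref{jacobi}, and using $q\le0$ and \eqref{signs}, we obtain \eqref{sos}.

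A general $\phi\in u^\perp$ is a limit in $X$ of compactly supported elements
of $u^\perp$: cut it off, and restore the orthogonality with a small multiple
of a fixed bump function. The corresponding functions $w$ converge uniformly,
and the functions $\ffi$ converge in $H^1_{\rm loc}$. Since all the integrands
in \eqref{sos} are nonnegative, we may restrict them to a bounded interval,
pass to the limit, and then let the interval grow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coerc.prop}]
By Proposition~\ref{basic.prop}\,(i), each of the two forms is the sum of a
coercive form on $X$ and a weakly continuous one. It is therefore enough to
prove that they are positive on $u^\perp\setminus\{0\}$. For $L^-$ this
follows from \eqref{jacobi} and density.

By Lemma~\ref{sos.lem}, $L^+$ is nonnegative on $u^\perp$. Suppose that
$\langle L^+\phi,\phi\rangle=0$ for some $\phi\in u^\perp\setminus\{0\}$. Then
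$L^+\phi=\lambda u$ for some $\lambda\in\real$, and the four terms in
\eqref{sos} vanish.

The third term shows that $\phi=0$ a.e.\ on $\real\setminus A$. If this set
had positive measure, $\phi'$ and $\phi''$ would also vanish a.e.\ on it. This
would give $\lambda=0$, and then $\phi\equiv0$ by uniqueness for the initial
value problem. Hence $\gamma=g'(\rho)>0$ a.e.

The first term shows that $(w,\ffi)$ solves the linear system $w'=\rho\ffi$,
$\ffi'=-2\gamma w$. So the zeros of $w$ are isolated, and the fourth term
gives $H=0$ a.e. By Proposition~\ref{basic.prop}\,(iii), $\ep>0$ and $U$ is
constant on each half-line. On each half-line we now have $b'=-\rho\gamma$,
and the system gives $(w'-2bw)'=0$. The function $b$ is bounded, as
$b^2=k+U-g(\rho)$, and $w,w'\to0$ at infinity. Hence $w'=2bw$ on both
half-lines. But $w$ and $w'$ are continuous at $0$, while $b$ jumps there. So
$w(0)=0$ and $w\equiv0$, a contradiction.
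\end{proof}

\section{Stability and uniqueness}\label{stab.sec}

The energy and the power are
\[
E(v)=\int\big(|v'|^2+U|v|^2-|v|^2g(|v|^2)\big)\diff x-\ep|v(0)|^2,\qquad
P(v)=\int|v|^2\diff x .
\]
Both are of class $C^2$ on $X$. Concavity gives $g(s)\le C(1+s)$. Together
with $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$, this yields
\begin{equation}\label{lower}
E(v)\ge\tfrac14\|v\|_X^2-C\big(P(v)+P(v)^3\big).
\end{equation}
The map $v\mapsto f(|v|^2)v$ sends bounded sets of $X$ to bounded sets, and is
Lipschitz for the $L^2$ norm on them. So \eqref{nls} is well posed in $X$,
with $E$ and $P$ conserved \cite[Sections~3.3 and~3.7]{cazenave}. By
\eqref{lower}, the solutions are global.

\begin{definition}
A positive solution $(k,u)$ is \emph{orbitally stable} if, for every $\eta>0$,
all solutions of \eqref{nls} with $\psi(\cdot,0)$ close enough to $u$ in $X$
satisfy $\inf_\theta\|\psi(\cdot,z)-\e^{i\theta}u\|_X\le\eta$ for all $z$.
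\end{definition}

\begin{theorem}\label{stable.thm}
Assume {\rm(V)} and {\rm(F)}.
\begin{itemize}
\item[(i)] Every positive solution $(k,u)$ of \eqref{solequ} is orbitally
stable.
\item[(ii)] The minimizers of $E$ on $\{v\in X:P(v)=P(u)\}$ are exactly the
functions $\e^{i\theta}u$. In particular, distinct positive solutions have
distinct powers.
\item[(iii)] If $U(-\infty)=U(+\infty)$, finite or not, there is a positive
solution $(k_p,u_p)$ of each power $p>0$. The map
$p\mapsto(k_p,u_p)\in\real\times X$ is of class $C^1$.
\end{itemize}
\end{theorem}

We use the following standard consequence of the coercivity in
Proposition~\ref{coerc.prop}; see \cite[Section~3]{gss} or
\cite{stuart2008}. The solution $u$ is orbitally stable, and there are $r,c>0$
such that
\begin{equation}\label{locmin}
E(v)\ge E(u)+c\|v-u\|_X^2\quad\text{for real $v$ with }P(v)=P(u),\
\|v-u\|_X\le r .
\end{equation}
This proves (i). For the rest, we first treat confining wells.

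\begin{lemma}\label{confining.lem}
In a confining well there is exactly one positive solution of each power
$p>0$. It minimizes $E$ on $\{P=p\}$.
\end{lemma}

\begin{proof}
A minimizer exists by \eqref{lower} and compactness. Its modulus is again a
minimizer, hence a positive solution.

For uniqueness we replace $f$ by $tf$, $0\le t\le1$, and consider the $C^1$
map
\begin{equation}\label{map}
(t,k,v)\longmapsto\big(-v''+Vv+kv-tf(v^2)v,\ P(v)-p\big)\in X^*\times\real
\end{equation}
on real functions. At a zero with $v=u>0$, its derivative in $(k,v)$ is
$(\kappa,\phi)\mapsto(L^+\phi+\kappa u,\,2\int u\phi)$. This operator is
Fredholm of index zero. It is injective by Proposition~\ref{coerc.prop}, since
$tf$ satisfies (F) for $t>0$, and $L^+=L^-$ for $t=0$. So the implicit
function theorem applies. The nearby zeros are positive as well. Indeed, $-k$
remains the lowest eigenvalue of $-\dif^2/\dif x^2+V-tf(v^2)$, because that
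eigenvalue is simple and isolated.

Take a positive solution for $t=1$, and continue it to a branch $(k_t,u_t)$
for decreasing $t$. Let $e(t)$ be the energy of $u_t$ for the law $tf$. The
bound \eqref{lower} is uniform in $t$, so
\[
e'(t)=-\int u_t^2g(u_t^2)\ge-C\big(1+\|u_t\|_X^2\big)\ge-C'\big(e(t)+C'\big).
\]
By Gronwall's lemma, $e(t)$ stays bounded above as $t$ decreases. Hence $u_t$
is bounded in $X$, and testing the equation with $u_t$ shows that $k_t$ is
bounded. By the compact embedding and the equation, the branch is relatively
compact in $\real\times X$, and its limit points are positive solutions. It
therefore extends to $t=0$.

At $t=0$ the problem is linear and has exactly one positive solution of power
$p$. Two branches that meet must coincide, by local uniqueness. So there is
only one positive solution at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable.thm}]
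Fix $p>0$ and let $I(p)=\inf\{E(v):P(v)=p\}$. The wells
$V_n=V+\max(|x|-n,0)$ satisfy (V) and are confining. Let $E_n\ge E$ be their
energies, and let $u_n$ be their positive solutions of power $p$. A compactly
supported $v$ has $E_n(v)=E(v)$ for large $n$. It follows that
$E_n(u_n)\to I(p)$ and $E(u_n)\to I(p)$.

(ii) Let $u$ be a positive solution of power $p$ for $V$, and let $B$ be the
set of functions $v$ in \eqref{locmin}. By compactness, $E_n$ attains its
infimum over $B$ at some $v_n$. Approximating $u$ by compactly supported
functions, we see that $\limsup E_n(v_n)\le E(u)$. So $v_n\to u$ in $X$ by
\eqref{locmin}, and then also $|v_n|\to u$ in $X$. For large $n$, the function
$|v_n|$ is thus a local minimizer of $E_n$ on $\{P=p\}$, hence a positive
solution for $V_n$. Lemma~\ref{confining.lem} gives $|v_n|=u_n$.

We have shown that $u=\lim u_n$. So $u$ is determined by $p$, and $E(u)=I(p)$.
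If $v$ is any minimizer, then $|v|$ is a positive solution, so $|v|=u$. The
equality $\int|v'|^2=\int(u')^2$ then forces the phase of $v$ to be constant.

(iii) The confining case is Lemma~\ref{confining.lem}. Otherwise we may assume
that $U(\pm\infty)=0$, so that $V\le0$. The sequence $(u_n)$ is bounded in
$H^1$. Let $x_n$ be the point given by Proposition~\ref{basic.prop}\,(iv) for
$u_n$. Then $u_n(x)^2\le p/|x-x_n|$. By Proposition~\ref{basic.prop}\,(v), the
power of $u_n$ in $\{|x-x_n|>R\}$ tends to zero as $R\to\infty$, uniformly in
$n$. Along a subsequence, $u_n(\cdot+x_n)$ therefore converges in
$L^2\cap L^\infty$ and weakly in $H^1$ to some $v\ge0$ with $P(v)=p$.

Suppose that $|x_n|\to\infty$ along a further subsequence. Then
$\int Vu_n^2\to0$, so the energy of $v$ without potential is at most $I(p)$.
Some translate of $v$ has $\int Vv^2<0$, and hence energy below $I(p)$. This
is absurd. So $(x_n)$ is bounded, and a translate of $v$ is a minimizer, hence
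a positive solution.

Finally, we apply the implicit function theorem to \eqref{map} with $t=1$ and
with $p$ as the parameter. The Fredholm property holds by
Proposition~\ref{basic.prop}\,(i). By (ii), the resulting local curve is
$(k_p,u_p)$.
\end{proof}

\section{The bifurcation analysis}\label{bif.sec}

We now describe the curve of Theorem~\ref{stable.thm}\,(iii) for the CQ
medium. It is smooth, since the nonlinearity is a polynomial. A dot denotes
the derivative with respect to $p$. We write $-k_0$ for the bottom of the
spectrum of $-\dif^2/\dif x^2+V$.

\begin{theorem}\label{curve.thm}
Let $f(s)=2s-s^2$ and let $V$ satisfy {\rm(V)}. Suppose that either
$U(\pm\infty)=0$, and put $k_\infty=\frac34$, or $U(\pm\infty)=+\infty$, and
put $k_\infty=-\infty$.
\begin{itemize}
\item[(i)] $(k_p,u_p)\to(k_0,0)$ as $p\to0$, and $k_p\to k_\infty$ as
$p\to\infty$.
\item[(ii)] There is $\overline p>0$ such that $\dot k_p>0$ for
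$p<\overline p$ and $\dot k_p<0$ for $p>\overline p$. Moreover
$\ddot k_{\overline p}<0$.
\item[(iii)] Put $\overline k=k_{\overline p}$. Equation \eqref{solequ} has
exactly two positive solutions if $\max(k_0,k_\infty)<k<\overline k$. It has
exactly one if $k=\overline k$ or
$\min(k_0,k_\infty)<k\le\max(k_0,k_\infty)$, and none otherwise.
\end{itemize}
All these solutions are orbitally stable.
\end{theorem}

We first relate the slope of the curve to the spectrum of $L^+$. Since
$L^+\dot u=-\dot ku$ and $\int u\dot u=\frac12$, we have
\begin{equation}\label{split}
\langle L^+(a\dot u+\phi),a\dot u+\phi\rangle
=-\tfrac12\dot k\,a^2+\langle L^+\phi,\phi\rangle,
\qquad a\in\real,\ \phi\in u^\perp .
\end{equation}
By Proposition~\ref{coerc.prop}, $L^+$ has one negative eigenvalue when
$\dot k>0$, and is positive when $\dot k<0$. When $\dot k=0$, it is
nonnegative and $\dot u$ is its ground state, so that $\dot u>0$.

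\begin{remark}
Formula \eqref{split} holds for every $f$ satisfying (F). If $f$ is
nondecreasing, then $\langle L^+u,u\rangle=-2\int\rho^2f'(\rho)<0$, so
$\dot k>0$. In Kerr and saturable media, the VK condition thus holds along the
whole curve, and the positive solution is also unique for each $k$.
\end{remark}

The next lemma shows that the curve can only turn in one direction.

\begin{lemma}\label{fold.lem}
If $\dot k_p=0$, then $\ddot k_p<0$.
\end{lemma}

\begin{proof}
Let $\phi=\dot u>0$ and $\ffi=\phi/u$. We differentiate \eqref{solequ} twice
in $p$ and test with $\phi$. Since $L^+\phi=0$, we get
\begin{equation}\label{kdd}
\ddot k=-8\int(5u^2-3)\,u\,\phi^3\diff x=-8\int(5\rho-3)\rho^2\ffi^3\diff x .
\end{equation}
The Wronskian $J=u\phi'-u'\phi=\rho\ffi'$ is locally absolutely continuous on
$\real$, and
\[
J'=4\rho^2(\rho-1)\ffi .
\]
Both $J$ and $J'$ are integrable, so $J(\pm\infty)=0$. By
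Proposition~\ref{basic.prop}\,(iv), the set $\{\rho>1\}$ is an interval. Hence
there is $x_0$ with
\[
J(x_0)=0,\qquad(x-x_0)J(x)\ge0\quad\text{for all }x .
\]
Integrating $J'$ from infinity, we also find that
$|J|\le4\rho\int u\phi=2\rho$ for large $|x|$.

Now consider the two functions
\[
W=bJ+\rho^2\big(1-\tfrac23\rho\big)\ffi,\qquad
Z=\tfrac43\ffi^2-\frac{J^2}{\rho^4}.
\]
From \eqref{riccati}, $g'(\rho)=1-\frac23\rho$ and $\rho'=2b\rho$, we compute
\[
\dif W=-\frac J\rho\diff\mu,\qquad Z'=\frac{8JW}{\rho^4}.
\]
So $W$ is nondecreasing to the left of $x_0$ and nonincreasing to the right.
It is integrable, because $|bJ|\le2u|u'|$ for large $|x|$. Hence $W\ge0$ a.e.
It follows that $Z$ has its minimum at $x_0$, and
$Z\ge\frac43\ffi(x_0)^2>0$. Finally,
\[
\int(5\rho-3)\rho^2\ffi^3=\int\Big(2\rho^3\ffi^3+\tfrac34J'\ffi^2\Big)
=\int\Big(2\rho^3\ffi^3-\frac{3\ffi J^2}{2\rho}\Big)
=\frac32\int\rho^3\ffi Z>0 .
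\]
There is no boundary term, since $J\ffi^2=O(\phi^2)$ at infinity.
\end{proof}

\begin{remark}
For $V=-\ep\delta$, the integral in \eqref{kdd} with $\phi=|u'|$ is the one
evaluated numerically in \cite{gmw}. In that case $W\equiv0$ and
$Z\equiv\ep^2/3$, and the integral equals $9\ep^2/16$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{curve.thm}]
By Lemma~\ref{fold.lem}, the function $p\mapsto k_p$ has at most one critical
point, which is a strict maximum.

As $p\to0$, we have $I(p)=E(u_p)\le Cp$, so $u_p\to0$ in $X$ by
\eqref{lower}. The number $-k_p$ is the lowest eigenvalue of
$-\dif^2/\dif x^2+V-f(u_p^2)$. For small $p$, the function $f(u_p^2)$ is
positive, and it tends to zero uniformly. Hence $k_p\ge k_0$ and $k_p\to k_0$.
In particular $\dot k_p>0$ for small $p$.

For large $p$ the function $k_p$ is monotone. Since $\dot I=-k_p$, we get
$\lim k_p=-\lim I(p)/p$. We shall use the identity
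\begin{equation}\label{square}
\tfrac34-g(s)=\tfrac13\big(\tfrac32-s\big)^2 .
\end{equation}
Given $K<U_\infty$, choose $R$ such that $U\ge K$ for $|x|>R$. In that region
the energy density is at least $(K-\frac34)|v|^2$. On $[-R,R]$ the form of $V$
is bounded below, and the sextic term dominates the quadratic and quartic
ones. Hence $I(p)\ge(K-\frac34)p-C_K$. In a confining well this gives
$k_p\to-\infty$, and (i) and (ii) follow.

Let now $U(\pm\infty)=0$, and write $\nu=-V$, a nonzero nonnegative measure.
Take the test function that equals $\sqrt{3/2}$ on $[-\ell,\ell]$ and
decreases linearly to $0$ on the two adjacent unit intervals. Its power is
$p=3\ell+1$, and \eqref{square} gives
\begin{equation}\label{upper}
I(p)+\tfrac34p\le C-\tfrac32\,\nu([-\ell,\ell]).
\end{equation}
Together with the lower bound, this shows that $k_p\to\frac34$.

It remains to prove that there is a fold. If there is none, then
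$k_p<\frac34$ for all $p$. So $I(p)+\frac34p$ is increasing, and $\nu$ is a
finite measure by \eqref{upper}. Consider
\[
\kappa=b^2+g(\rho)=k+U+H/\rho .
\]
By \eqref{Hformula} and the monotonicity of $\rho$, we have $\kappa\le k$ for
large $|x|$. By \eqref{riccati}, $\kappa'=-2bH/\rho$ for $x\ne0$. So $\kappa$
is nondecreasing on $(x_u,\infty)$, where $b\le0$; a jump of $b$ in this
interval only increases $b^2$. Symmetrically, $\kappa$ is nonincreasing on
$(-\infty,x_u)$. Thus $\kappa\le k<\frac34$ a.e.

In view of \eqref{square}, the function $D_p=\frac32-u_p^2$ is therefore
positive and satisfies $|D_p'|\le\sqrt3D_p$. Hence
\begin{equation}\label{harnack}
D_p(x)\le\e^{\sqrt3|x-y|}D_p(y)\quad\text{for all }x,y .
\end{equation}
Let $x_p=x_{u_p}$. Proposition~\ref{basic.prop}\,(v), applied on both sides of
$x_p$, gives $D_p(x_p)\le9/p^2$. So $D_p(\cdot+x_p)\to0$ locally uniformly as
$p\to\infty$. Since $u_p$ has no more energy than its translate
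$u_p(\cdot+x_p)$, dominated convergence yields
\[
\int D_p\diff\nu\le\int D_p(\cdot+x_p)\diff\nu\longrightarrow0 .
\]
By \eqref{harnack}, $u_p^2\to\frac32$ locally uniformly. We can now pass to
the limit in \eqref{solequ}. As $k_p\to\frac34=f(\frac32)$, we obtain $V=0$, a
contradiction.

This proves (i) and (ii). Part (iii) and the stability follow from
Theorem~\ref{stable.thm}.
\end{proof}

\section{Explicit solutions beyond the cubic power}\label{expsol.sec}

The law $f(s)=s^\sigma$ satisfies (F) exactly when $0<\sigma\le1$. We show
that Theorem~\ref{stable.thm} fails for every larger exponent.

\begin{theorem}\label{sharp.thm}
Let $f(s)=s^\sigma$ with $\sigma>1$, and let
$V=3\cdot\mathbf 1_{(-\infty,0)}-\delta$. Then \eqref{solequ} has orbitally
unstable positive solutions. If $\sigma<2$, it also has two distinct positive
solutions with the same power.
\end{theorem}

\begin{proof}
Here $g(s)=s^\sigma/(\sigma+1)$. The free soliton $Q_\omega$ with propagation
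constant $\omega$ satisfies $(Q_\omega'/Q_\omega)^2=\omega-g(Q_\omega^2)$, and
has power $c_\sigma\omega^{1/\sigma-1/2}$ with $c_\sigma>0$.

For $r>0$, put $k=1+g(r)$. Let $u$ be a translate of $Q_k$ on $x>0$ and a
translate of $Q_{k+3}$ on $x<0$. We choose both translates to be increasing at
$0$, with $u(0)^2=r$. Then $b(0^+)=1$ and $b(0^-)=2$, so $(k,u)$ is a positive
solution. Its power is
\[
p(r)=c_\sigma k^{1/\sigma-1/2}-\int_0^r\frac{\dif s}{2\sqrt{k-g(s)}}
+\int_0^r\frac{\dif s}{2\sqrt{k+3-g(s)}} .
\]
Since $\sigma>1$, we have $\dif k/\dif r=g'(r)\to0$ as $r\to0$. Therefore
$p'(r)\to-\frac12+\frac14<0$, and $\dif p/\dif k<0$ for small $r$. If
$\sigma<2$, then $p(r)\ge\frac12c_\sigma k^{1/\sigma-1/2}\to\infty$ as
$r\to\infty$, so $p$ is not injective.

We now determine the spectrum of $L^+$. On each half-line, $u'$ is a decaying
solution of $L^+\phi=0$. It has no zero in $(-\infty,0]$, and exactly one in
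$[0,\infty)$, which is not the origin. By Sturm's theorem, the form of $L^+$
on $\{\phi(0)=0\}$ is nondegenerate and has exactly one negative direction.
This subspace is $L^+$-orthogonal to the function $\phi_0$ equal to
$u'/u'(0^\pm)$ for $\pm x>0$. Since $u''/u'=b-\rho g'(\rho)/b$ near $0$,
\[
\langle L^+\phi_0,\phi_0\rangle=\phi_0'(0^-)-\phi_0'(0^+)-1=\tfrac12rg'(r)>0 .
\]
So $L^+$ has exactly one negative eigenvalue and a trivial kernel. Also
$L^-\ge0$, with kernel spanned by $u$, and both operators have essential
spectrum $[k,\infty)$. Under these conditions, $\dif p/\dif k<0$ implies
orbital instability \cite[Theorem~4.7]{gss}.
\end{proof}

\section{Round waveguides}\label{round.sec}

Finally, we consider \eqref{nls} and \eqref{solequ} for $x\in\real^2$, with
the Laplacian in place of the second derivative. The functionals $E$ and $P$,
the operators $L^\pm$ and orbital stability are defined as before.

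\begin{theorem}\label{round.thm}
Let $V\in L^\infty(\real^2)$ be a nonzero, nondecreasing function of $|x|$
that tends to $0$ at infinity. Let $f$ satisfy {\rm(F)}, and suppose that
$\limsup_{s\to\infty}f(s)/s\le0$ and that $|f'(s)|\le Cs^m$ for $s\ge1$ and
some $m$. Then for each $p>0$ there is exactly one positive solution in
$H^1(\real^2)$ of power $p$. It is radial, it is the only minimizer of $E$ on
$\{P=p\}$ up to a phase, and it is orbitally stable in $H^1(\real^2)$.
\end{theorem}

The main point is a counterpart of Lemma~\ref{sos.lem}.

\begin{lemma}\label{round.lem}
Let $V$ be a locally bounded, nonconstant and nondecreasing function of $|x|$,
possibly unbounded. Let $u$ be a positive radial solution of finite energy.
Then $u$ is nonincreasing, and $\langle L^+\phi,\phi\rangle>0$ for all radial
$\phi\in u^\perp\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use the variable $\tau=|x|^2/2$, and a prime now denotes $\dif/\dif\tau$
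(except on $f$ and $g$, which are evaluated at $\rho=u^2$). The equation reads
$(2\tau u')'=(k+V-f)u$, and $u\in C^1[0,\infty)$. Let
\[
b=u'/u,\qquad H=2\tau(u')^2-(k+V)\rho+\rho g .
\]
Then $H$ is integrable and $\dif H=-2(u')^2\diff\tau-\rho\diff V$. So $H=N+K$
a.e., where
\[
N(\tau)=2\int_\tau^\infty(u')^2>0,\qquad
K(\tau)=\int_\tau^\infty\rho\diff V\ge0 .
\]
With $\Gamma=g'+N/\rho^2$, the equation becomes
\begin{equation}\label{riccati2}
(2\tau b)'=-\rho\Gamma-K/\rho .
\end{equation}
The proof of Proposition~\ref{basic.prop}\,(iv) applies with $\tau u'$ in
place of $u'$. As $\tau u'$ vanishes at $0$, it shows that $b\le0$.

Let $\phi\in u^\perp$ be smooth, radial and compactly supported. Put
$\ffi=\phi/u$ and $w=\int_0^\tau\rho\ffi$. As in \eqref{jacobi},
\[
\frac1{2\pi}\langle L^+\phi,\phi\rangle=\int_0^\infty T\diff\tau,\qquad
T=2\tau\rho(\ffi')^2-2f'(w')^2 .
\]
We claim that, a.e.,
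\begin{equation}\label{sos2}
T=S+\big(\Theta w^2-4\Gamma ww'\big)',\qquad
\Theta=4b\Gamma-\frac{4b^2}\rho+\frac{4N}{\tau\rho^2},
\end{equation}
where
\[
\begin{split}
S={}&2\tau\rho\Big(\ffi'+\frac{\Gamma w}\tau\Big)^2-2\rho g''\,(w'-2bw)^2\\
&+\frac{4N}{\rho^2}\Big(w'-2bw-\frac w\tau\Big)^2
+\frac{2K}{\tau\rho^2}(\rho\Gamma-2b)\,w^2 .
\end{split}
\]
Indeed, expanding the first square and using $w'=\rho\ffi$, we get
\[
T-2\tau\rho\Big(\ffi'+\frac{\Gamma w}\tau\Big)^2+(4\Gamma ww')'
=(4\Gamma-2f')(w')^2+4(\Gamma'+2b\Gamma)ww'-\frac{2\rho\Gamma^2}\tau w^2 .
\]
From \eqref{gid}, $\rho'=2b\rho$, $N'=-2b^2\rho$ and \eqref{riccati2}, we also
have
\begin{gather*}
4\Gamma-2f'=-2\rho g''+\frac{4N}{\rho^2},\qquad
\Gamma'=2b\rho g''-\frac{4bN}{\rho^2}-\frac{2b^2}\rho,\\
\Theta'=8b^2\rho g''-\frac{4N}{\rho^2}\Big(2b+\frac1\tau\Big)^2
-\frac{2\rho\Gamma^2}\tau-\frac{2K}{\tau\rho^2}(\rho\Gamma-2b).
\end{gather*}
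Comparing the coefficients of $(w')^2$, $ww'$ and $w^2$ gives \eqref{sos2}.

The function $\Gamma$ is positive for large $\tau$. Let $\tau_*\ge0$ be the
smallest number such that $\Gamma>0$ on $(\tau_*,\infty)$. On that interval
the four terms of $S$ are nonnegative. We show that
\begin{equation}\label{outer}
\int_0^\infty T\diff\tau\ge\int_{\tau_*}^\infty S\diff\tau .
\end{equation}
If $\tau_*=0$, this follows from \eqref{sos2}, since $w=O(\tau)$ makes the
boundary term vanish. If $\tau_*>0$, then $\Gamma(\tau_*)=0$, and
\eqref{sos2} gives
\[
\int_{\tau_*}^\infty T\ge\int_{\tau_*}^\infty S
-\frac{4Nw^2}{\tau\rho^2}\Big|_{\tau=\tau_*}.
\]
On $(0,\tau_*)$ we have $\rho\ge\rho(\tau_*)$. By concavity and \eqref{gid},
$-2f'$ is there at least $-4g'(\rho(\tau_*))=(4N/\rho^2)(\tau_*)$. Since
$w(0)=0$, the Cauchy--Schwarz inequality gives
\[
\int_0^{\tau_*}T\ge\frac{4N}{\rho^2}\Big|_{\tau=\tau_*}\int_0^{\tau_*}(w')^2
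\ge\frac{4Nw^2}{\tau\rho^2}\Big|_{\tau=\tau_*}.
\]
This proves \eqref{outer}. As in Lemma~\ref{sos.lem}, the resulting lower
bound for $\langle L^+\phi,\phi\rangle$ extends to all radial
$\phi\in u^\perp$.

Suppose that $\langle L^+\phi,\phi\rangle=0$ for such a $\phi$. Then
$L^+\phi=\lambda u$, and $S=0$ on $(\tau_*,\infty)$. The third term of $S$
gives $w=a\tau\rho$ there, for a constant $a$. If $a=0$, then $\phi$ vanishes
on $(\tau_*,\infty)$, so $\lambda=0$ and $\phi\equiv0$. Suppose that $a\ne0$.
By \eqref{riccati2}, $\ffi'+\Gamma w/\tau=-aK/\rho$, so the first term gives
$K=0$ on $(\tau_*,\infty)$. As $V$ is not constant, $\tau_*>0$. Then
$g'(\rho(\tau_*))<0$, and $g''<0$ near $\tau_*$ by \eqref{signs}. But
$w'-2bw=a\rho\ne0$, so the second term of $S$ does not vanish. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round.thm}]
For every $\eta>0$ we have $g(s)\le\eta s+C_\eta$. By the Gagliardo--Nirenberg
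inequality, $E(v)\ge\frac12\|v\|_{H^1}^2-C$ when $P(v)$ is bounded. The
functional $E$ is of class $C^2$, and the Cauchy problem is globally well
posed in $H^1(\real^2)$ \cite[Chapters~4 and~6]{cazenave}.

Let $(k,u)$ be a positive solution. Then $u\in H^2$, so $u$ is bounded and
tends to $0$ at infinity. If $k\le0$, the circular mean of $u$ would be a
positive concave function of $\log|x|$ for large $|x|$, and could not tend to
zero. So $k>0$. The method of moving planes \cite{ln} now shows that $u$ is
radial. Besides $k>0$ and the boundedness of the coefficients, it uses only
that $V$ does not increase under reflection towards the origin across a line
that misses the origin. This inequality is strict on a set of positive
measure, so the line can be moved all the way to the origin.

We next check that $L^+$ is positive on $u^\perp$. Lemma~\ref{round.lem}
covers radial functions. Let $(r,\theta)$ be polar coordinates and
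$y=-\partial_ru\ge0$. Differentiating the equation gives
$L^+(y\cos\theta)=u\cos\theta\,\partial_rV$. Suppose that the lowest eigenvalue
$\lambda$ of $L^+$ in the first angular sector is nonpositive, and let
$\phi_1(r)\cos\theta$ be its eigenfunction, with $\phi_1>0$. Then
\[
0\ge\lambda\int_0^\infty\phi_1y\,r\diff r=\int_0^\infty\phi_1u\,r\diff V>0,
\]
which is absurd. The forms in the higher sectors are larger. Since $k>0$, the
conclusion of Proposition~\ref{coerc.prop} follows as before, and with it
orbital stability and \eqref{locmin}.

For uniqueness, we repeat the proofs of Lemma~\ref{confining.lem} and
Theorem~\ref{stable.thm}\,(ii) in the space of radial functions, with the same
wells $V_n$. They use only the lower bound on the energy, the compact
embedding for confining wells, and the positivity of $L^+$ on $u^\perp$. The
last is provided by Lemma~\ref{round.lem}, for $V$ and $V_n$ and for the laws
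$tf$. So there is at most one positive solution of each power.

For existence, we minimize $E$ on $\{P\le p\}$. The infimum is negative,
because in the plane $-\Delta+V$ has a negative eigenvalue. By symmetrization
we may take a minimizing sequence of radial nonincreasing functions. The
potential and nonlinear terms pass to the weak limit along such a sequence, so
there is a nonzero minimizer $u\ge0$. It is a positive solution. Its
multiplier $k$ would be zero if $P(u)<p$, and we have seen that $k>0$. Hence
$P(u)=p$. The modulus of any other minimizer on $\{P=p\}$ is also a positive
solution, so that minimizer equals $u$ up to a constant phase.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} J. Angulo Pava and C. A. Hern\'andez Melo, On stability
properties of the cubic-quintic Schr\"odinger equation with $\delta$-point
interaction, \emph{Commun. Pure Appl. Anal.} \textbf{18} (2019);
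arXiv:1805.10226.

\bibitem{am} G. E. Astrakharchik and B. A. Malomed, Dynamics of
one-dimensional quantum droplets, \emph{Phys. Rev. A} \textbf{98} (2018),
013631.

\bibitem{cs} R. Carles and C. Sparber, Orbital stability vs.\ scattering in
the cubic-quintic Schr\"odinger equation, \emph{Rev. Math. Phys.} \textbf{33}
(2021), 2150004.

\bibitem{casl} J. A. Carrillo and D. Slep\v cev, Example of a displacement
convex functional of first order, \emph{Calc. Var. Partial Differential
Equations} \textbf{36} (2009), 547--564.

\bibitem{cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations},
Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{foo} R. Fukuizumi, M. Ohta and T. Ozawa, Nonlinear Schr\"odinger
equation with a point defect, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} \textbf{25} (2008), 837--845.

\bibitem{genoud} F. Genoud, Orbitally stable standing waves for the
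asymptotically linear one-dimensional NLS, \emph{Evol. Equ. Control Theory}
\textbf{2} (2013), 81--100.

\bibitem{gmw} F. Genoud, B. A. Malomed and R. M. Weish\"aupl, Stable NLS
solitons in a cubic-quintic medium with a delta-function potential,
\emph{Nonlinear Anal.} \textbf{133} (2016), 28--50; arXiv:1409.6511.

\bibitem{gdm} B. V. Gisin, R. Driben and B. A. Malomed, Bistable guided
solitons in the cubic-quintic medium, \emph{J. Opt. B} \textbf{6} (2004),
S259--S264.

\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, Stability theory of
solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.}
\textbf{74} (1987), 160--197.

\bibitem{jp} R. Jackiw and S.-Y. Pi, Soliton solutions to the gauged nonlinear
Schr\"odinger equation on the plane, \emph{Phys. Rev. Lett.} \textbf{64}
(1990), 2969--2972.

\bibitem{js} H. Jeanjean and C. A. Stuart, Nonlinear eigenvalue problems
having an unbounded branch of symmetric bound states, \emph{Adv. Differential
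Equations} \textbf{4} (1999), 639--670.

\bibitem{jwxzz} Y. Jiang, C. Wang, Y. Xiao, J. Zhang and S. Zhu, Sharp
stability of solitons for the cubic-quintic NLS on $\real^2$,
arXiv:2511.00474.

\bibitem{kkp} E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky,
Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with
symmetric potentials, \emph{Comm. Math. Phys.} \textbf{308} (2011), 795--844.

\bibitem{lr} M. Lewin and S. Rota Nodari, The double-power nonlinear
Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and
applications, \emph{Calc. Var. Partial Differential Equations} \textbf{59}
(2020), 197.

\bibitem{ln} Y. Li and W.-M. Ni, Radial symmetry of positive solutions of
nonlinear elliptic equations in $\real^n$, \emph{Comm. Partial Differential
Equations} \textbf{18} (1993), 1043--1054.

\bibitem{mst} J. B. McLeod, C. A. Stuart and W. C. Troy, Stability of standing
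waves for some nonlinear Schr\"odinger equations, \emph{Differential Integral
Equations} \textbf{16} (2003), 1025--1038.

\bibitem{rw} H. A. Rose and M. I. Weinstein, On the bound states of the
nonlinear Schr\"odinger equation with a linear potential, \emph{Physica D}
\textbf{30} (1988), 207--218.

\bibitem{stuart2006} C. A. Stuart, Uniqueness and stability of ground states
for some nonlinear Schr\"odinger equations, \emph{J. Eur. Math. Soc.}
\textbf{8} (2006), 399--414.

\bibitem{stuart2008} C. A. Stuart, Lectures on the orbital stability of
standing waves and application to the nonlinear Schr\"odinger equation,
\emph{Milan J. Math.} \textbf{76} (2008), 329--399.

\bibitem{vk} N. G. Vakhitov and A. A. Kolokolov, Stationary solutions of the
wave equation in a medium with nonlinearity saturation, \emph{Radiophys.
Quantum Electron.} \textbf{16} (1973), 783--789.

\bibitem{y} J. Yang, No stability switching at saddle-node bifurcations of
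solitary waves in generalized nonlinear Schr\"odinger equations, \emph{Phys.
Rev. E} \textbf{85} (2012), 037602.

\end{thebibliography}

\end{document}
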